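\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Blow-up for 2D inviscid resistive MHD]{Finite-time blow-up for the 2D inviscid resistive MHD system in a convex domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

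\begin{abstract}
Global regularity for the two-dimensional incompressible MHD system with magnetic diffusion and no viscosity is a long-standing problem. In the plane the vorticity is known to stay in $L^p$ for every finite $p$, and what is missing is a bound in $L^\infty$. We show that this bound is false in bounded convex domains with perfectly conducting walls. For every small $T>0$ we give an explicit convex domain, analytic except for one right-angle corner, in which a uniform magnetic field and an arbitrarily small $C_c^\infty$ vorticity generate a unique solution with $C^1$ velocity on $[0,T)$, and
$$\|\om(t)\|_{L^\infty}\sim (T-t)^{-1/2},\qquad \|\na u(t)\|_{L^\infty}\sim (T-t)^{-3/2}.$$
The same holds for the 2D Euler equations with linear friction in one direction. The proof uses a structural variable that turns the Lorentz force into a double Riesz transform of the vorticity. This operator is dissipative in $L^2$, but near the corner it produces a Goursat problem whose solution is the blow-up profile. The corner is essential to the argument: the problem in the plane and in a fixed smooth domain remains open.

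\vspace*{5pt}
\noindent{\it 2020 Mathematics Subject Classification}: 35Q35, 35B44, 76W05, 35Q31.

\vspace*{5pt}
\noindent{\it Keywords}: Inviscid resistive MHD; Finite-time blow-up; Structural variable; Convex domains.
\end{abstract}

\maketitle

\section{Introduction}
An ideal, incompressible, electrically resistive fluid in a domain $\Omega\subset\R^2$ is governed by
\begin{align}\label{mhd}
\left\{\begin{array}{l}
\pa_tu+u\cdot\na u+\na P=b\cdot\na b,\qquad \div u=0,\\[1ex]
\pa_tb+u\cdot\na b=b\cdot\na u+\Delta b,\qquad \div b=0.
\end{array}\right.
\end{align}
Here $u$ is the velocity, $b$ the magnetic field and $P$ the total pressure. We write $\na^\perp=(-\pa_2,\pa_1)$, and denote the vorticity and the current by $\om=\na^\perp\cdot u$ and $j=\na^\perp\cdot b$.

We take $\Omega$ bounded and convex, with a rigid, perfectly conducting wall, and start from the uniform field $e_1=(1,0)$. The electric field vanishes on such a wall and the flux through it is frozen. This gives the line-tied conditions
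\begin{align}\label{bc}
u\cdot n=0,\quad b\cdot n=e_1\cdot n,\quad j=u_1b_2-u_2b_1\quad\text{on }\pa\Omega,\qquad (u,b)|_{t=0}=(u_0,e_1).
\end{align}
Let $\Delta^{-1}$ be the inverse of the Dirichlet Laplacian, and put $b=e_1+\na^\perp\phi$. Then \eqref{mhd}--\eqref{bc} becomes
\begin{align}\label{eq0}
\left\{\begin{array}{l}
\pa_t\om+u\cdot\na\om=b\cdot\na j,\qquad u=\na^\perp\psi,\quad \psi=\Delta^{-1}\om,\quad j=\Delta\phi,\\[1ex]
\pa_t\phi+u\cdot\na\phi-u_2=\Delta\phi,\qquad \phi|_{\pa\Omega}=0,\\[1ex]
\om|_{t=0}=\om_0,\qquad \phi|_{t=0}=0.
\end{array}\right.
\end{align}

\subsection{The regularity problem and historical review}
Without a magnetic field the vorticity is transported, so its maximum never grows. This is the basis of Yudovich's theory \cite{Y63}; see \cite{BDT13} for convex domains. Whether the vorticity of \eqref{mhd} stays bounded is the central question about the system. Earlier work falls into three groups.

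\textbf{(1) Large data.} In $\R^2$ there is a global $H^1$ bound \cite{LZ09,CW11}. Q. Jiu, D. Niu, J. Wu, X. Xu and H. Yu \cite{JNWXY15} obtained $\om\in L^p$ for all $p<\infty$. Global regularity holds if $-\Delta b$ is replaced by $(-\Delta)^\beta b$ with $\beta>1$ \cite{CWY14,JZ15}, and also under logarithmically stronger dissipation \cite{A16,YZ18}. Q. Li and Z. Ye \cite{LY26} recently treated horizontal viscosity combined with horizontal magnetic diffusion.

\textbf{(2) Small data.} On $\T^2$, global small solutions exist when the field has zero mean \cite{WZ20}. They also exist near a constant field, under symmetry assumptions \cite{ZZ18,JXY26} or a Diophantine condition \cite{Z23}.

\textbf{(3) Negative results.} J. Wu and J. Zhao \cite{WZ23} proved mild ill-posedness in $L^\infty$ near a background field. Q. Jiu and Y. Xie \cite{JX26} studied the failure of uniform continuity of the solution map. Neither result produces a singularity, and we know of no earlier example in which a solution of \eqref{mhd} with smooth initial vorticity develops unbounded vorticity.

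\subsection{Relevant models}
The simplest model with the same difficulty is the Euler system with friction in one direction,
\begin{align}\label{fric}
\pa_tu+u\cdot\na u+\na P=-u_2e_2,\qquad \div u=0,\qquad u\cdot n|_{\pa\Omega}=0.
\end{align}
Its vorticity solves $\pa_t\om+u\cdot\na\om=-\pa_1^2\Delta^{-1}\om$. For the Euler equations forced by a Riesz transform in the plane, T. Elgindi and N. Masmoudi \cite{EM20} proved mild ill-posedness in $L^\infty$, and T. Elgindi and K. Shikh Khalil \cite{EK22} proved norm inflation.

For the inviscid Oldroyd-B model with stress diffusion, T. Elgindi and F. Rousset \cite{ER15} subtracted a singular integral of the stress from the vorticity. A similar device appears in \cite{HKR11} for the Boussinesq system. X. Cheng, Z. Luo, Z. Yang and C. Yuan \cite{CLYY24} used the resulting structural variable at the Lipschitz level of regularity. It solves a damped transport equation, from which they derived uniform bounds, time integrability of $\|\na u\|_{L^\infty}$, and a sharp vanishing damping limit. Their treatment is our starting point.

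Boundary singularities have been used before to construct blow-up. A. Kiselev and A. Zlato\v s \cite{KZ15} found loss of continuity for the Euler equations in a domain with cusps. T. Elgindi and I.-J. Jeong \cite{EJ20} proved blow-up for the inviscid Boussinesq system in sectors; this is the closest precedent for our setting. Our expansion of the Biot--Savart law is a variant of the key lemma of A. Kiselev and V. \v Sver\'ak \cite{KS14}.

\subsection{The main results}
Identify $\R^2$ with $\mathbb C$. For small $T>0$ put $\kappa=2T/\pi$ and
\begin{gather}
\Sigma=\{w=s+i\theta:\ |\theta|<\tfrac\pi4,\ e^{2s}\cos2\theta>1\},\qquad
g(w)=\sqrt{16+\kappa w}-4-\tfrac12\log\Big(1+\frac{\kappa w}{16}\Big),\notag\\
\Phi(w)=e^{-w+g(w)},\qquad \Omega_T=\Phi(\Sigma).\label{dom}
\end{gather}
For $T=0$ this is one lobe of Bernoulli's lemniscate. For small $T>0$, Lemma \ref{geo} shows that $\Omega_T$ is convex, with analytic boundary except for a right-angle corner at the origin. At distance $r$ from the corner, the opening angle falls short of $\pi/2$ by about $\frac\pi4(\kappa/\log\frac1r)^{1/2}$. Let $H$ be the positive harmonic function on $\Omega_T$ given by $H(\Phi(w))=\Re e^{2w}-1$.

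\begin{defi}
A distributional solution of \eqref{eq0} is \emph{regular} on $[0,T)$ if, for every $T'<T$,
$$u,\phi\in C([0,T'];C^1(\overline\Omega)),\qquad \pa_tu\in L^\infty(0,T';L^2),\qquad \pa_t\phi,\ \Delta\phi\in L^\infty((0,T')\times\Omega).$$
For \eqref{fric} the conditions on $\phi$ are dropped.
\end{defi}

\begin{theo}[Blow-up for resistive MHD]\label{theo1}
For every $\Lambda\geq1$ there is $T_0>0$ with the following property. Let $0<T\le T_0$ and $\Omega=\Omega_T$. There is $\ep_0>0$ such that, if $\om_0\in C_c^\infty(\Omega)$ is supported in $\{|x|>\frac12\}$ and
\begin{align}\label{data}
0<\ep:=\frac2\pi\int_\Omega H\om_0\,dx\le\ep_0,\qquad \|\om_0\|_{C^2}\le\Lambda\ep,
\end{align}
then \eqref{eq0} has a unique regular solution on $[0,T)$. For $T/2\le t<T$ it satisfies
\begin{align}\label{rate}
\|\om(t)\|_{L^\infty}\sim\frac{\ep}{(T-t)^{1/2}},\qquad
\|\na u(t)\|_{L^\infty}\sim\frac{\ep}{(T-t)^{3/2}},
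\end{align}
with constants depending only on $\Lambda$ and $T$. Moreover, $\sup_{t<T}(\|\na u\|_{L^p}+\|j\|_{L^\infty})<\infty$ for every $p<\infty$.
\end{theo}

\begin{theo}[Blow-up caused by friction]\label{theo2}
Under the same assumptions, \eqref{fric} has a unique regular solution on $[0,T)$ with initial vorticity $\om_0$, and \eqref{rate} holds.
\end{theo}

\begin{coro}[No uniform bound in smooth convex domains]\label{coro1}
Let $T,\Omega,\om_0$ be as in Theorem \ref{theo1}, and let $\Omega^k$ be smooth convex domains increasing to $\Omega$. For each $K>0$ and all sufficiently large $k$, problem \eqref{eq0} in $\Omega^k$ has no regular solution on $[0,T)$ with $|\om|\le K$.
\end{coro}

\begin{rema}
Fix any nonzero, nonnegative smooth function supported in $\{|x-\frac34|<\frac1{16}\}$. For a suitable $\Lambda$ and all small $T$, its small positive multiples satisfy \eqref{data}, and so do their small perturbations supported in the same disc. Thus the initial vorticity can be arbitrarily small in every $C^k$ norm.
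\end{rema}

\begin{rema}
The mechanism is linear at leading order and depends on the shape of the corner. This is why the blow-up time does not depend on $\ep$. Note also that $\int_0^T\|\om\|_{L^\infty}dt$ is finite, although $\int_0^T\|\na u\|_{L^\infty}dt$ is not. We make no claim of blow-up in $\R^2$, in $\T^2$, or in a fixed smooth domain.
\end{rema}

\subsection{Motivations, difficulties and main ideas}
\mbox{}

\textbf{Difficulty (1):} The Lorentz force contains three derivatives of $\phi$.

Following the idea of \cite{ER15,CLYY24}, we cancel it against the diffusion by setting
$$\Gamma=\om-\pa_1\phi.$$
Since $(\pa_t+u\cdot\na)\pa_1\phi=\pa_1j+\pa_1u_2-\pa_1u\cdot\na\phi$, we obtain
\begin{align}\label{Gam}
\pa_t\Gamma+u\cdot\na\Gamma=-\pa_1^2\Delta^{-1}\om+\mathcal N,\qquad
\mathcal N=\pa_1u\cdot\na\phi+\na^\perp\phi\cdot\na j.
\end{align}
In \cite{CLYY24} the corresponding linear term is a negative multiple of the identity. Here it is a double Riesz transform. The remainder $\mathcal N$ is harmless at the corner, because $\na\phi$ vanishes there.

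\textbf{Difficulty (2):} Finding a geometry in which this term causes blow-up.

In a sector $\{|x_2|<x_1\tan\beta\}$ with $\beta<\pi/4$, the quadratic stream function with vorticity $1$ satisfies $-\pa_1^2\psi=\sin^2\beta/\cos2\beta$. So the term that dissipates energy amplifies the vorticity at the tip. An acute corner gives only exponential growth, while at a straight right angle the rate is infinite. We therefore let the angle approach $\pi/2$ slowly.

For a vorticity $W(s,t)$ that depends only on the logarithmic distance $s$ to the corner, \eqref{Gam} then reduces to
\begin{align}\label{gour}
\pa_tW=A,\qquad \pa_s(e^{2g}A)=\tfrac2\pi e^{2g}W.
\end{align}
This Goursat problem amplifies by $\exp(2\sqrt{2st/\pi})$, while the geometry attenuates by $\exp(-2\sqrt{2sT/\pi})$. The two factors balance at $t=T$, and the logarithm in $g$ determines the rate of blow-up.

\textbf{Difficulty (3):} The transport is not a small perturbation.

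Near the blow-up time the flow distorts lengths by the unbounded factor $e^{CW}$. The profile, however, varies slowly in $s$, so the transport barely changes it. We allow the H\"older norm of the error to be exponentially large in $W$, since it enters the pointwise estimates only through a logarithm. The relative errors are then integrable in time. The main term is controlled by positivity, with no loss of constants.

\subsection{Organization of the paper}
Section 2 contains the notation and the elliptic and parabolic estimates in $\Omega_T$. Section 3 studies the profile. Section 4 constructs the solution. Section 5 proves uniqueness and the main results.

\section{Notations and preliminaries}

\subsection{Notations}
Throughout, $T$ is sufficiently small and $\Omega=\Omega_T$.
\begin{itemize}
\item[(1)] Constants denoted by $C$ or implied by $\lesssim$, $\sim$, $O(\cdot)$ may depend on $\Lambda$. They do not depend on $T$, $\ep$, $s$ or $t$. Any further dependence is shown by a subscript.
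\item[(2)] A function on $\Omega$ is identified with its pullback to $\Sigma$, and a function of $s$ is regarded as a function on $\Omega$. The symbols $\na,\Delta,\pa_i$ refer to $x$, and $\na_w,\Delta_w$ refer to $w$.
\item[(3)] For $s\geq0$ let $Q_s=\{w\in\Sigma:|\Re w-s|<1\}$ and $Q_s^*=\{w\in\Sigma:|\Re w-s|<2\}$. These sets are convex. We write $|f|_s$ for the supremum of $|f|$ on $Q_s$, and $[f]_s$ for its $C^{1/2}(Q_s)$ seminorm in the variable $w$. We put $\|f\|_s=|f|_s+[f]_s$.
\item[(4)] We set
$$\delta(s)=\frac{\kappa}{\sqrt{1+\kappa s}},\qquad E(s)=e^{-2g(s)},\qquad \rho(s)=e^{-s+g(s)}.$$
On $Q_s^*$ we have $|g^{(k)}|\lesssim_k\delta(s)\le T$ for $k\ge1$, and $|\Phi|\sim|\Phi'|\sim\rho(s)$. Also $0\le g'(s)\le\kappa/8$, so that $e^{-s/8}\le E(s)\le1$.
\item[(5)] We use the two functionals
$$\cA f(s)=\frac2\pi E(s)\int_{\{\Re w<s\}}Hf\,dx,\qquad \cL f(s)=\int_0^\infty e^{-|s-\sigma|}|f|_\sigma\,d\sigma.$$
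The operator $\cA$ preserves positivity.
\end{itemize}
Since $dx=|\Phi'|^2d\sigma\,d\theta$ at $w=\sigma+i\theta$, and $\int_{-\pi/4}^{\pi/4}\cos2\theta\,d\theta=1$, we have
\begin{align}\label{weight}
E(\sigma)\int_{\{\theta:\,\sigma+i\theta\in\Sigma\}}H|\Phi'|^2d\theta=1+O\big(\delta(\sigma)+e^{-2\sigma}\big).
\end{align}

\subsection{Preliminaries}
\begin{lemm}\label{geo}
The map $\Phi$ is conformal on $\Sigma$, and $\Omega$ is bounded and convex. Its boundary is analytic except at $0$, where it has the tangents $e^{\pm i\pi/4}$.
\end{lemm}
\begin{proof}
The set $\overline\Sigma$ is convex and $\Re(1-g')>0$ on it, so $w-g(w)$ is injective. Its imaginary part is less than $\pi/2$ in modulus, so $\Phi$ is injective.

Parametrize $\pa\Sigma$ by $e^{2w}=1+i\eta$, $\eta\in\R$. Up to a constant, the tangent angle of $\pa\Omega$ is $\Im(-3w+g+\log(1-g'))$. Its derivative in $\eta$ equals
$$\frac{-3+\Re k+\eta\Im k}{2(1+\eta^2)},\qquad k=g'-\frac{g''}{1-g'}.$$
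With $X=16+\kappa w$ we have $g''=-\frac{\kappa^2}4X^{-3/2}(1-2X^{-1/2})$. Hence, for $\Re w\ge0$ and $|\theta|\le\pi/4$,
$$\Re k'\le-\tfrac1{10}\kappa^2|X|^{-3/2}+O(\kappa^3|X|^{-5/2})<0.$$
Since $k$ is real on the real axis, it follows that $\eta\Im k\le0$. Also $|k|\lesssim T$, so the tangent angle is strictly monotone. As $s\to\infty$ we have $\Phi\to0$, $g'\to0$ and $\Im g\to0$. The tangent therefore turns by $3\pi/2$ in total, and the two ends meet at the stated right angle. This proves convexity.
\end{proof}

The domains $\Omega_T$ contain a fixed disc and lie in a fixed disc. Sobolev and interpolation inequalities therefore hold on them with uniform constants. We also use the following classical facts.

\begin{lemm}\label{facts}
(1) (\cite{GT,Y63}) Let $\Delta_w\chi=f$ in $Q_s^*$, with $\chi=0$ on $\pa\Sigma$. For $2\le p<\infty$,
$$\|\chi\|_{W^{2,p}(Q_s)}\lesssim p\big(\|\chi\|_{L^\infty(Q_s^*)}+\|f\|_{L^p(Q_s^*)}\big),\qquad
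\|\chi\|_{C^{2,1/2}(Q_s)}\lesssim\|\chi\|_{L^\infty(Q_s^*)}+\|f\|_{C^{1/2}(Q_s^*)}.$$
(2) (\cite{S70}) The Dirichlet heat semigroup satisfies $\|\Delta e^{t\Delta}f\|_{L^8}\le Ct^{-1}\|f\|_{L^8}$ and $\|e^{t\Delta}f\|_{L^\infty}\le Ct^{-1/8}\|f\|_{L^8}$, with $C$ independent of the domain. It is a contraction on every $L^p$.\\
(3) (\cite{F93}) In a bounded convex domain, $\|\na\Delta^{-1}\div F\|_{L^8}\le C_\Omega\|F\|_{L^8}$.
\end{lemm}

In (1), suppose that $|\chi|+|f|\le m$ and $\|f\|_{C^{1/2}(Q_s^*)}\le mN$ with $N\ge1$. Then
\begin{align}\label{logS}
\|\chi\|_{C^2(Q_s)}\lesssim m\log(eN).
\end{align}
Indeed, average over balls of radius $r=N^{-2}$ to get $\|h\|_{L^\infty}\lesssim r^{-2/p}\|h\|_{L^p}+r^{1/2}[h]_s$. Apply this to $h=\na_w^2\chi$ with $p=2+\log N$.

For a stream function $\psi$ we write $v=|\Phi'|^{-2}\na_w^\perp\psi$. This is the velocity in the variable $w$, so that $u\cdot\na=v\cdot\na_w$.

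\begin{lemm}[Biot--Savart law at the corner]\label{BS}
Let $f$ be bounded and $\psi=\Delta^{-1}f$. Fix $s\ge0$. Suppose that $\cL f(s)\le m$, and that $[f]_\sigma\le mN$ for $|\sigma-s|\le1$, where $N\geq1$. Then
\begin{align}
|\na^2\psi|_s+|v|_s+|\na_wv|_s&\lesssim|\cA f(s)|+m\log(eN),\label{BS1}\\
|\pa_1^2\psi+\cA f(s)|_s&\lesssim\delta(s)|\cA f(s)|+m\log(eN),\label{BS2}\\
[\na^2\psi]_s&\lesssim\delta(s)|\cA f(s)|+mN.\label{BS3}
\end{align}
Moreover, for every $f\in L^8(\Omega)$,
\begin{align}\label{W28}
\|\Delta^{-1}f\|_{W^{2,8}(\Omega)}\lesssim\|f\|_{L^8(\Omega)}.
\end{align}
\end{lemm}
\begin{proof}
\textbf{Step 1: Extracting the first mode.}
The function $\xi=e^{2w}-1$ maps $\Sigma$ onto the right half-plane, and $H=\Re\xi$. Hence the Green function is
$$G(w,w')=\frac1{2\pi}\log\Big|\frac{\xi-\xi'}{\xi+\overline{\xi'}}\Big|.$$
Write
\begin{align}\label{split}
\psi=-\mathbf 1_{\{s\ge4\}}\frac{\cA f(s)}{2E(s)}\Re\frac1\xi+\widetilde\psi\qquad\text{on }Q_s^*.
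\end{align}
Then $\Delta_w\widetilde\psi=|\Phi'|^2f$, and $\widetilde\psi=0$ on $\pa\Sigma$. Also $\widetilde\psi=\int\widetilde Gf\,dx'$, where, with $s'=\Re w'$,
$$\widetilde G=G+\frac1\pi\mathbf 1_{\{s\ge4,\ s'<s\}}\Re\xi'\,\Re\frac1\xi .$$
If $s'\le s-4$, expanding the logarithm in $\xi'/\xi$ gives $|\widetilde G|\lesssim e^{-4(s-s')}$. If $s'\ge s+4$, then $|\widetilde G|\lesssim|\xi/\xi'|\lesssim e^{-2(s'-s)}$. In the remaining range, $|\widetilde G|\lesssim1+|\log|w-w'||$. Since $|\Phi'(w')|^2\lesssim\rho(s)^2e^{2(s-s')+|s-s'|/2}$, we conclude that
$$\sup_{Q_s^*}|\widetilde\psi|\lesssim\rho(s)^2\cL f(s).$$
We also have $\sup_{Q_s^*}|f|\lesssim\cL f(s)$. Lemma \ref{facts}(1) and \eqref{logS} now give
$$\|\widetilde\psi\|_{C^2(Q_s)}\lesssim\rho^2m\log(eN),\qquad\|\widetilde\psi\|_{C^{2,1/2}(Q_s)}\lesssim\rho^2mN.$$
Passing to second derivatives in $x$, or to $v$, costs a factor $\rho^{-2}$.

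\textbf{Step 2: The first mode.}
Let $s\ge4$ and $z=\Phi(w)$. The $C^3(Q_s)$ norm of $1/\xi$ is $O(e^{-2s})=O(\rho^2E)$. A direct computation gives
$$\pa_z^2e^{-2w}=2e^{-2g}\Big(\frac{1+g'}{(1-g')^2}-\frac{g''}{(1-g')^3}\Big).$$
Hence $\pa_z^2(1/\xi)=2E(s)(1+O(\delta(s)+e^{-2s}))$ in $C^1(Q_s)$. Recall that $\pa_1^2\Re(1/\xi)=\Re\pa_z^2(1/\xi)$.

By \eqref{weight}, $|\cA f(s)|\lesssim\int_0^s|f|_\sigma d\sigma\le e^s\cL f(s)$ for every $s\ge0$. So $e^{-2s}|\cA f(s)|\lesssim m$, and $|\cA f(s)|\lesssim m$ when $s<4$. Together with Step 1, this proves \eqref{BS1}--\eqref{BS3}.

\textbf{Step 3: The $L^8$ estimate.}
For integers $k\ge0$ let $f_k=\|f\|_{L^8(\Phi(Q_k))}$. The $L^8(Q_k)$ norm of $f$ in the variable $w$ is comparable to $\rho(k)^{-1/4}f_k$. Repeat Steps 1 and 2, using H\"older's inequality on each $Q_k$ and the $W^{2,8}$ estimate of Lemma \ref{facts}(1). This gives
$$\|\na^2\psi\|_{L^8(\Phi(Q_n))}\lesssim\rho(n)^{1/4}\Big(\sum_{k\le n}\rho(k)^{-1/4}f_k+\sum_ke^{-|n-k|}\rho(k)^{-1/4}f_k\Big)\lesssim\sum_ke^{-|n-k|/8}f_k .$$
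Young's inequality for sequences and the boundary condition yield \eqref{W28}.
\end{proof}

\begin{lemm}\label{heat}
For $0<t\le1$,
$$\|\na e^{t\Delta}f\|_{C^{1/2}(\overline\Omega)}\lesssim t^{-7/8}\|f\|_{L^8},\qquad \na e^{t\Delta}f(0)=0.$$
If $F\in C^{1/2}(\overline\Omega)$ and $F(0)=0$, then $\|F\|_s\lesssim e^{-s/3}\|F\|_{C^{1/2}(\overline\Omega)}$.
\end{lemm}
\begin{proof}
By \eqref{W28}, the embedding $W^{2,8}\subset C^{1,3/4}$ and Lemma \ref{facts}(2),
$$\|e^{t\Delta}f\|_{C^{1,1/2}}\lesssim\|e^{t\Delta}f\|_{L^\infty}^{1/7}\|\Delta e^{t\Delta}f\|_{L^8}^{6/7}\lesssim t^{-7/8}\|f\|_{L^8}.$$
A $C^1$ function that vanishes on two transversal arcs has zero gradient where they meet. The last claim follows from $\rho(s)^{1/2}\le e^{-s/3}$.
\end{proof}

\section{The blow-up profile}
We use the abbreviations
$$\tau=t/T,\qquad y=\kappa s,\qquad\lambda=(1-\tau)^{-1/2}.$$
Let $F_0(r)=\sum_{k\ge0}r^k/(k!)^2$ and $F_1=F_0'$, so that $(rF_1)'=F_0$. In terms of modified Bessel functions, $F_0^{(k)}(r)=r^{-k/2}I_k(2\sqrt r)$. Therefore
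\begin{align}\label{bessel}
F_0^{(k)}(r)\sim_k(1+r)^{-\frac14-\frac k2}e^{2\sqrt r},\qquad r\ge0.
\end{align}
The relevant solution of \eqref{gour} is
$$W(s,t)=\ep tE(s)F_1(\tau y),\qquad A(s,t)=\ep E(s)F_0(\tau y).$$

\begin{prop}\label{prof}
For $s\ge0$ and $0<t<T$ we have $\pa_tW=A$ and
\begin{gather}
W\sim\frac{\ep T\tau(1+y)}{(1+\tau y)^{3/4}}e^{-2(1-\sqrt\tau)\sqrt y},\qquad
A\sim\frac{\ep(1+y)}{(1+\tau y)^{1/4}}e^{-2(1-\sqrt\tau)\sqrt y},\label{P1}\\
|\pa_sW|+|\pa_s^2W|\lesssim\delta W,\qquad|\pa_sA|\lesssim\delta A,\label{P2}\\
W\lesssim\delta A\lesssim\ep T\lambda,\qquad W\lesssim\ep T(1+y)^{1/4},\qquad\ep E\le A\lesssim\ep(1+s),\label{P3}\\
\delta A\lesssim T\ep E+\tau^{-1/2}W,\label{P4}\\
\cA W=A-\ep E+O(\delta A+T\ep E).\label{P5}
\end{gather}
\end{prop}
\begin{proof}
Since $\tau y=2st/\pi$, the identities for $F_0,F_1$ give $\pa_tW=A$ and
\begin{align}\label{volt}
A(s,t)=\ep E(s)+\frac2\pi E(s)\int_0^s\frac{W(\sigma,t)}{E(\sigma)}d\sigma.
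\end{align}
We have $E\sim(1+y)e^{-2\sqrt y}$, so \eqref{bessel} implies \eqref{P1}.

Next, $1+\tau y\ge\tau(1+y)$, and hence $\kappa\tau(1+\tau y)^{-1/2}\le\delta$. Together with \eqref{bessel}, this gives \eqref{P2} and $W\lesssim\delta A$. The same inequality and \eqref{P1} give $W\lesssim\ep T(1+y)^{1/4}$. For $\tau\ge\frac12$,
$$\delta A\lesssim\ep T(1+y)^{1/4}e^{-(1-\tau)\sqrt y}\lesssim\ep T\lambda,$$
while $\delta A\lesssim\ep T$ for $\tau\le\frac12$. The remaining bounds in \eqref{P3} are immediate.

If $\tau y\le1$, then $A\lesssim\ep E$. If $\tau y\ge1$, then $A/W\sim T^{-1}(y/\tau)^{1/2}$. This proves \eqref{P4}.

For \eqref{P5}, insert \eqref{weight} into the definition of $\cA W$ and compare with \eqref{volt}. The function $\delta$ decreases and $W/E$ increases in $\sigma$. Chebyshev's integral inequality therefore gives
$$\int_0^s\delta\frac WE\,d\sigma\le\Big(\frac1s\int_0^s\delta\,d\sigma\Big)\int_0^s\frac WE\,d\sigma\le2\delta(s)\int_0^s\frac WE\,d\sigma .$$
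Finally, $\int_0^\infty e^{-2\sigma}(W/E)\,d\sigma\lesssim\ep T$.
\end{proof}

We shall also use
$$m=W+\ep e^{-s/4},\qquad N=e^{W/\ep}.$$
Both functions increase in $t$. By \eqref{P2} and \eqref{P3},
\begin{align}\label{P6}
\delta W\lesssim\ep T^2,\qquad|\pa_s\log N|\lesssim T^2,\qquad N\lesssim e^{s/24},\qquad m\log(eN)\lesssim(1+T\lambda)W+\ep e^{-s/4}.
\end{align}
Since $W^2\lesssim\delta WA\lesssim\ep T^2A$ and $\ep e^{-s/4}\le A$, we also have
\begin{align}\label{P7}
m\log(eN)\lesssim A.
\end{align}

\section{Construction of the solution}
Fix $T'<T$. No constant in this section depends on $T'$. We choose first $T$ small depending on $\Lambda$, then a number $M$ large depending on $\Lambda$ and $T$, and finally $\ep_0$ small. Constants $C_M$ may depend on both $T$ and $M$.

\subsection{The invariant set and the velocity}
Put
$$\mu=T^{1/10},\qquad\Theta(t)=\tfrac18\big(2+\sqrt\tau-\sqrt{1-\tau}\big),\qquad Y(s,t)=\Theta W+\mu\ep e^{-s/4}.$$
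Then
\begin{align}\label{Th}
\tfrac18\le\Theta\le\tfrac38,\qquad\Theta'=\frac{\tau^{-1/2}+\lambda}{16T}.
\end{align}
Let $\cK$ be the set of all $\om\in C([0,T']\times\overline\Omega)$ such that $\zeta=\om-\om_0-W$ and $u=\na^\perp\Delta^{-1}\om$ satisfy
\begin{align}\label{K}
|\zeta|\le Y\ \text{pointwise},\qquad[\zeta(t)]_s\le6Y(s,t)N(s,t),\qquad\|\pa_tu(t)\|_{L^8}\le M\ep e^{Mt}.
\end{align}

This set is closed and convex. For large $M$ it contains $\om_0+W$, by \eqref{W28} and \eqref{P3}. It is also compact. Indeed, by \eqref{P1} its elements tend to $0$ at the corner uniformly on $[0,T']$. They are uniformly H\"older continuous in $x$ away from the corner, and uniformly Lipschitz in time with values in $W^{-1,8}$.

\begin{prop}\label{vel}
Let $\om\in\cK$. Then
\begin{gather}
|\na u|_s+|v|_s+|\na_wv|_s\lesssim A,\qquad[\na u]_s\lesssim TA+mN,\label{V1}\\
\|u\|_s\lesssim\ep(1+s)\rho(s),\qquad\|u\|_{L^\infty}\lesssim\ep,\qquad\|\na u\|_{L^p}\lesssim_p\ep\quad(p<\infty).\label{V2}
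\end{gather}
At every point with $\Re w=s$,
\begin{align}\label{V3}
|\pa_1^2\psi+A|\le\Theta(A-\ep E)+C\big(\mu\ep E+\ep e^{-s/4}+(\tau^{-1/2}+\lambda)W\big).
\end{align}
\end{prop}
\begin{proof}
The support of $\om_0$ lies in $\{s<1\}$. By \eqref{data}, $\cA\om_0=\ep E$ for $s\ge1$, so $\cA\om_0=\ep E+O(\ep e^{-s/4})$ for all $s$. Positivity of $\cA$ and \eqref{weight} give
$$|\cA\zeta|\le\Theta\,\cA W+C\mu\ep E.$$
Combining these facts with \eqref{P5}, we get
\begin{align}\label{V4}
|\cA\om-A|\le\Theta(A-\ep E)+C\big(\delta A+\mu\ep E+\ep e^{-s/4}\big).
\end{align}
In particular $|\cA\om|\lesssim A$.

By \eqref{P2}, \eqref{P6} and \eqref{K}, we have $\cL\om(s)\lesssim m(s)$ and $[\om]_\sigma\lesssim m(s)N(s)$ for $|\sigma-s|\le1$. So Lemma \ref{BS} applies. Estimate \eqref{V1} follows from \eqref{BS1}, \eqref{BS3} and \eqref{P7}. It implies \eqref{V2}, because $u=\Phi'v$ and $A\lesssim\ep(1+s)$. Finally, \eqref{V3} follows from \eqref{BS2}, \eqref{V4}, \eqref{P4} and \eqref{P6}.
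\end{proof}

The function $A$ is bounded for $t\le T'$ and tends to $0$ as $s\to\infty$, uniformly in such $t$. Interpolating the local H\"older bounds with the time regularity in \eqref{K}, we find that $u\in C([0,T'];C^1(\overline\Omega))$. This field is tangent to the boundary and vanishes at the corner, so its flow preserves $\overline\Omega\setminus\{0\}$.

\subsection{The magnetic field}
\begin{prop}\label{mag}
Let $\om\in\cK$, and let $\phi$ solve the second equation of \eqref{eq0} with zero initial data. Then $\phi\in C([0,T'];C^1(\overline\Omega))$ and
\begin{gather}
\|\na\phi\|_s\lesssim\ep T^{1/8}e^{-s/3},\qquad\|\mathcal N\|_s\le C_M\ep^2\tau^{-7/8}e^{-s/4},\label{M1}\\
\|j\|_{L^8}\lesssim\ep e^{Mt},\qquad\|\pa_t\phi\|_{L^\infty}+\|j\|_{L^\infty}\le C_M\ep.\label{M2}
\end{gather}
\end{prop}
\begin{proof}
Duhamel's formula reads
$$\phi(t)=\int_0^te^{(t-t')\Delta}(u_2-u\cdot\na\phi)\,dt'.$$
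By Lemma \ref{heat} and \eqref{V2}, it defines a contraction in $C([0,T'];C^{1,1/2}(\overline\Omega))$. The solution satisfies $\|\na\phi\|_{C^{1/2}}\lesssim\ep T^{1/8}$ and $\na\phi(t,0)=0$. This gives the first bound in \eqref{M1}.

Differentiating in time, we see that $q=\pa_t\phi$ solves
$$q(t)=e^{t\Delta}u_2(0)+\int_0^te^{(t-t')\Delta}\big(\pa_tu\cdot(e_2-\na\phi)-u\cdot\na q\big)dt'.$$
This equation is a contraction in the norm $\sup_tt^{7/8}\|q(t)\|_{C^{1,1/2}}$. By \eqref{K} and Lemma \ref{facts}(2), we obtain
$$\|q\|_{C^{1,1/2}}\le C_M\ep t^{-7/8},\qquad\|q\|_{L^\infty}\le C_M\ep,\qquad\|q\|_{L^8}\le C\ep+2\ep e^{Mt}+C_M\ep^2 .$$
Since $j=q-u_2+u\cdot\na\phi$, we obtain \eqref{M2} once $C_M\ep\le1$. We also obtain $\|j\|_s\le C_M\ep t^{-7/8}$.

It remains to estimate $\mathcal N$. On $Q_s^*$ we have $|\phi|\lesssim\ep\rho(s)$. Lemma \ref{facts}(1), applied to $\Delta_w\phi=|\Phi'|^2j$, gives
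$$\|\na^2\phi\|_s\le C_M\ep\big(\rho(s)^{-1}+t^{-7/8}\big).$$
In the identity
$$\pa_ij=\pa_iq-\pa_iu_2+\pa_iu\cdot\na\phi+u\cdot\na\pa_i\phi,$$
the factor $\rho^{-1}$ is compensated by the bound for $\|u\|_s$ in \eqref{V2}. With \eqref{V1}, this yields
$$\|\na u\|_s+\|\na j\|_s\le C_M\ep t^{-7/8}(1+s)N .$$
Multiply by the bound for $\|\na\phi\|_s$ and use $(1+s)N\lesssim e^{s/12}$. This proves the second bound in \eqref{M1}.
\end{proof}

\subsection{The structural variable and the fixed point}
Given $\om\in\cK$, let $u$ and $\phi$ be as above. Solve
$$\pa_t\widetilde\Gamma+u\cdot\na\widetilde\Gamma=-\pa_1^2\psi+\mathcal N,\qquad\widetilde\Gamma|_{t=0}=\om_0,$$
along characteristics, and set $\widetilde\om=\widetilde\Gamma+\pa_1\phi$. The computation leading to \eqref{Gam} shows that
\begin{align}\label{lin}
\pa_t\widetilde\om+\div(u\widetilde\om)=\div(bj),\qquad\widetilde\om|_{t=0}=\om_0 .
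\end{align}

\begin{prop}\label{inv}
The map $\om\mapsto\widetilde\om$ sends $\cK$ into itself and has a fixed point.
\end{prop}
\begin{proof}
Write $D_t=\pa_t+v\cdot\na_w$ and $\gamma=\widetilde\Gamma-\om_0-W$. Then $\gamma|_{t=0}=0$ and
\begin{align}\label{gam}
D_t\gamma=S:=-(\pa_1^2\psi+A)-v\cdot\na_w(W+\om_0)+\mathcal N .
\end{align}
The new error is $\widetilde\zeta=\gamma+\pa_1\phi$. By \eqref{M1}, for small $T$,
\begin{align}\label{phi}
\|\pa_1\phi\|_s\le\tfrac12\mu\ep e^{-s/4}.
\end{align}

\textbf{Step 1: The pointwise bound.}
By \eqref{V1}, \eqref{P2} and \eqref{P3},
$$|v\cdot\na_wW|\lesssim\delta AW\lesssim\ep T\lambda W,\qquad|v\cdot\na_w\om_0|\lesssim\ep^2e^{-s/4}.$$
Together with \eqref{V3} and \eqref{M1}, this gives
$$|S|\le\Theta(A-\ep E)+C\mu\ep E+C(\tau^{-1/2}+\lambda)W+(C+C_M\ep)\ep\tau^{-7/8}e^{-s/4}.$$
Consider the barrier $Y_1=\Theta W+\frac12\mu\ep\tau^{1/8}e^{-s/4}$, which vanishes at $t=0$. Since $Ae^{-s/4}\lesssim\ep E$, we have $|v\cdot\na_wY_1|\lesssim\ep T\lambda W+\ep^2E$. Using $\pa_tW=A$ and \eqref{Th}, we find
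\begin{align*}
D_tY_1-|S|\ge{}&(\Theta-C\mu-C\ep)\,\ep E+\Big(\frac1{16T}-C\Big)(\tau^{-1/2}+\lambda)W\\
&+\Big(\frac{\mu}{16T}-C-C_M\ep\Big)\ep\tau^{-7/8}e^{-s/4}.
\end{align*}
The large term $\Theta A$ has cancelled exactly. All three coefficients are positive if $T$, and then $\ep$, are small. Integration along characteristics gives $|\gamma|\le Y_1$, and \eqref{phi} gives $|\widetilde\zeta|\le Y$. In particular, $\widetilde\om$ extends continuously to the corner.

\textbf{Step 2: Control of the flow.}
Fix $s\ge0$ and $t\le T'$. Let $D=4+(1+\kappa s)^{1/4}$ and $I=\{\sigma\ge0:|\sigma-s|\le D\}$. On $I$ we have $\delta(\sigma)\sim\delta(s)$. Moreover,
$$\delta(s)D\lesssim T,\qquad\delta(s)D\,W(s,t)\lesssim\ep T^2 .$$
By \eqref{P2}, the values of $A$, $W$ and $N$ at $(\sigma,t')$ are therefore comparable to their values at $(s,t')$, for all $\sigma\in I$ and $t'\le t$.

Put
$$V(t')=\int_{t'}^tA(s,t'')\,dt''=W(s,t)-W(s,t').$$
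Consider a characteristic $w(t')$ with $w(t)\in Q_s$. As long as $\Re w(t')$ stays in $I$, \eqref{V1} gives
$$|\Re w(t')-s|\le1+C_0V(t').$$
Since $V\lesssim\ep T(1+\kappa s)^{1/4}$, the characteristic never leaves $I$. Enlarging $C_0$ if necessary, two such characteristics with final distance
$$d\le d_0:=\tfrac12e^{-C_0W(s,t)}$$
have distance at most $de^{C_0V(t')}\le\frac12$ at time $t'$. Here we used the convexity of $\Sigma$. We require $2C_0\ep\le1$, so that
\begin{align}\label{NN}
e^{2C_0V(t')}\le N(s,t')e^{2C_0V(t')}\le N(s,t).
\end{align}

\textbf{Step 3: The H\"older bound.}
By \eqref{V1}, \eqref{P2}, \eqref{P6} and \eqref{M1}, at every position and time,
$$[S]_\sigma\lesssim TA+mN+C_M\ep^2\tau^{-7/8}e^{-\sigma/4}.$$
Along the characteristics of Step 2 we have $e^{-\sigma/4}\lesssim e^{-s/4}e^{C_0V(t')}$.

Let $w_1,w_2\in Q_s$ have distance $d\le d_0$. Integrate \eqref{gam} along the two characteristics, and use \eqref{NN} and $\int_0^tA\,dt'=W$. We obtain
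$$\frac{|\gamma(w_1,t)-\gamma(w_2,t)|}{d^{1/2}}\lesssim\big(TW+Tm+C_M\ep^2e^{-s/4}\big)N\lesssim\frac T\mu\,YN,$$
where all functions are evaluated at $(s,t)$. For small $T$, the quotient is therefore at most $YN$.

If $d>d_0$, we use Step 1 instead. Since $|Y|_s\le e^{1/4}Y(s,t)$, the quotient is at most
$$2e^{1/4}Yd_0^{-1/2}\le5YN .$$
Adding \eqref{phi}, we obtain $[\widetilde\zeta]_s\le6YN$.

\textbf{Step 4: Time regularity.}
Let $\widetilde u=\na^\perp\Delta^{-1}\widetilde\om$. By \eqref{lin}, Lemma \ref{facts}(3), Step 1 and \eqref{M2},
$$\|\pa_t\widetilde u\|_{L^8}\le C_\Omega\big(\|u\widetilde\om\|_{L^8}+\|bj\|_{L^8}\big)\le C_T\,\ep e^{Mt},$$
where $C_T$ does not depend on $M$. Choose $M\ge C_T$. Then $\widetilde\om\in\cK$.

\textbf{Step 5: Continuity.}
Let $\om^k\to\om$ in $\cK$. By \eqref{W28} and Duhamel's formula, $u^k\to u$ and $\na\phi^k\to\na\phi$ uniformly. By \eqref{M2}, $j^k\to j$ weakly-$*$ in $L^\infty$. Every limit point of $\widetilde\om^k$ in the compact set $\cK$ therefore solves \eqref{lin}. That equation has only one bounded solution, because $u$ is Lipschitz and tangent to the boundary. So the map is continuous, and Schauder's theorem gives a fixed point.
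\end{proof}

\section{Uniqueness and proofs of the main results}
\begin{prop}\label{uniq}
Let $(\om,\phi)$ be a regular solution of \eqref{eq0} on $[0,T)$, and let $T'<T$. Let $(\om',\phi')$ be a distributional solution on $[0,T']$ with the same data, such that
$$\om',\ \na\phi'\in L^\infty((0,T')\times\Omega),\qquad\phi'\in L^2(0,T';H^2\cap H^1_0)\cap H^1(0,T';L^2).$$
Then the two solutions coincide on $[0,T']$.
\end{prop}
\begin{proof}
By \eqref{W28} and the vorticity equation, $u'\in L^\infty_tW^{1,8}$ and $\pa_tu'\in L^2_tL^2$. With $a=\phi-x_2$, the Lorentz force equals $-j\na a$ up to a gradient, and $\pa_t\phi=j-u\cdot\na a$.

Put $U=u-u'$ and $\chi=\phi-\phi'$. Test the difference of the momentum equations with $U$, and the difference of the equations for $\phi$ with $-\Delta\chi$. The two terms $\pm\int\Delta\chi\,U\cdot\na a'\,dx$ cancel, and we are left with
$$\frac12\frac d{dt}\big(\|U\|_{L^2}^2+\|\na\chi\|_{L^2}^2\big)+\|\Delta\chi\|_{L^2}^2
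=\int\big(-(U\cdot\na u)\cdot U-j\,U\cdot\na\chi+(u\cdot\na\chi)\Delta\chi\big)dx .$$
Since $u$, $\na u$ and $j$ are bounded on $[0,T']$, Gronwall's inequality gives $U=0$ and $\chi=0$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{theo1}.}
By \eqref{lin}, the fixed point in Proposition \ref{inv} solves \eqref{eq0} on $[0,T']$. Propositions \ref{vel} and \ref{mag} show that it has the required regularity. By Proposition \ref{uniq}, the solutions for different $T'$ agree. We thus obtain a unique regular solution on $[0,T)$, and
\begin{align}\label{close}
|\om-\om_0-W|\le\tfrac38W+\mu\ep e^{-s/4}.
\end{align}
The bounds for $\|\na u\|_{L^p}$ and $\|j\|_{L^\infty}$ are contained in \eqref{V2} and \eqref{M2}.

Now let $\tau\ge\frac12$. By \eqref{P1},
$$\sup_sW\lesssim\ep T\lambda,\qquad\sup_sA\lesssim\ep\lambda^3 .$$
With \eqref{close} and \eqref{V1}, this gives the upper bounds in \eqref{rate}.

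For the lower bounds take $s=\lambda^4/\kappa$. There $\om_0=0$, $W\sim\ep T\lambda$ and $A\sim\ep\lambda^3$. Also $e^{-s/4}\le e^{-1/(4\kappa)}\le T^2$. Thus \eqref{close} gives $\om\gtrsim\ep T\lambda$, and \eqref{V3} gives
$$-\pa_1u_2=-\pa_1^2\psi\ge\big(\tfrac58-C\mu\big)A-C\ep T\lambda^2\gtrsim\ep\lambda^3 .$$
Since $\lambda=T^{1/2}(T-t)^{-1/2}$, this proves \eqref{rate}.\hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{theo2}.}
Repeat Section 4 with $\phi=0$ and $\mathcal N=0$. The right side of \eqref{lin} becomes $-\pa_1u_2$, and Step 4 of Proposition \ref{inv} uses $\|u\|_{L^8}\lesssim\ep$ in place of \eqref{M2}. Uniqueness follows from the $L^2$ estimate for the difference of two velocities. The rates follow exactly as above.\hfill$\Box$

\medskip
\noindent{\bf Proof of Corollary \ref{coro1}.}
Suppose that, along a subsequence, there are regular solutions $(\om^k,\phi^k)$ on $[0,T)\times\Omega^k$ with $|\om^k|\le K$. The energy identity is
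$$\frac12\frac d{dt}\big(\|u^k\|_{L^2}^2+\|\na\phi^k\|_{L^2}^2\big)+\|j^k\|_{L^2}^2=0 .$$
In a smooth convex domain, $\|\na^2f\|_{L^2}\le\|\Delta f\|_{L^2}$ for $f\in H^2\cap H^1_0$. Hence $u^k$ is bounded in $L^\infty_tH^1$ and $\phi^k$ is bounded in $L^2_tH^2$. The equation for $\phi^k$ then bounds $\pa_t\phi^k$ in $L^2_tL^2$.

Extend $\om^k$, $\psi^k$ and $\phi^k$ by zero to $\Omega$, and pass to a further subsequence. By the vorticity equation, $\om^k(t)\to\om'(t)$ weakly-$*$ in $L^\infty$ for every $t$. The functions $\psi^k(t)$ then converge to $\Delta^{-1}\om'(t)$, weakly in $H_0^1(\Omega)$ and in $C^1_{\rm loc}$. By the Aubin--Lions lemma, $\phi^k\to\phi'$ in $L^2_tH^1_{\rm loc}$, and $j^k$ converges weakly in $L^2_tL^2$.

So $(\om',\phi')$ solves \eqref{eq0} in $\Omega$, with $|\om'|\le K$ and $\phi'\in L^2_t(H^2\cap H^1_0)\cap H^1_tL^2$. The velocity $u'$ is bounded by \eqref{W28}. Duhamel's formula, Lemma \ref{heat} and uniqueness for the linear equation for $\phi'$ then show that $\na\phi'$ is bounded. By Proposition \ref{uniq}, $\om'$ is the solution of Theorem \ref{theo1}. This contradicts \eqref{rate}.\hfill$\Box$

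\section{Conclusion}
In a convex domain, the 2D inviscid resistive MHD system can develop unbounded vorticity in finite time from an arbitrarily small smooth initial vorticity. All $L^p$ norms of $\na u$ with $p<\infty$ remain bounded up to the singular time. The structural variable that gives damping in the Oldroyd-B model here exposes a Riesz transform, and the corner turns that operator into an amplifier. As a consequence, no bound on the maximum vorticity can hold uniformly over smooth convex domains of comparable size.

The argument needs both the slowly opening corner and a magnetic field that crosses the wall. Global regularity remains open in $\R^2$, in $\T^2$, in a fixed smooth domain, and for the boundary condition $b\cdot n=0$. It would also be interesting to find a blow-up driven by the nonlinearity, with $\int_0^T\|\om\|_{L^\infty}dt=\infty$.

\end{document}
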